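\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\JJ}{\mathcal J}
\newcommand{\NN}{\mathcal N}
\newcommand{\pgl}{\mathrm{PGL}}
\newcommand{\psl}{\mathrm{PSL}_2(\mathbb F_{11})}
\newcommand{\psp}{\mathrm{PSp}_4(\mathbb F_3)}
\newcommand{\alt}{\mathfrak A}
\newcommand{\sym}{\mathfrak S}

\title{$G$-solidity of the projective space of dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

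\begin{document}

\begin{abstract}
We determine the finite subgroups $G$ of $\pgl_5(\CC)$ for which $\PP^4$ is $G$-solid, leaving two conjugacy classes undecided. The main step is to find all Frobenius groups $(\ZZ[\zeta_5]/I)\rtimes\ZZ_5$ that act on rationally connected threefolds.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group acting faithfully on a complex projective rationally connected variety $X$. The equivariant Minimal Model Program transforms $X$ into a $G$-Mori fibre space, which is of one of two kinds:
\begin{itemize}
\item a \emph{$G$-Fano variety}, that is, a terminal Fano variety whose invariant class group has rank one;
\item a fibration over a base of positive dimension.
\end{itemize}
The variety $X$ is \emph{$G$-solid} if it has no model of the second kind. Solid actions on $\PP^n$ give finite subgroups of the Cremona group that cannot be assembled from lower dimensions.

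This paper treats $\PP^4$. A subgroup $G\subset\pgl_5(\CC)$ is \emph{transitive} if it preserves no proper linear subspace. It is \emph{monomial} if it permutes the five coordinate points in suitable coordinates. In that case $M$ denotes its subgroup of diagonal elements, so that $G/M\subset\sym_5$. A \emph{Heisenberg subgroup} is a subgroup $\ZZ_5^2$ with no fixed point. We write $G_{960}\cong\ZZ_2^4\rtimes\alt_5$ for the group generated by the sign changes and by the irreducible five-dimensional representation of $\alt_5$, written in monomial form. Put
$$\NN=\{1,\,11,\,16,\,61,\,81,\,256\}.$$

\begin{maintheorem}
Let $G$ be a finite subgroup of $\pgl_5(\CC)$, not conjugate to $\psl$ or to $G_{960}$. Then $\PP^4$ is $G$-solid if and only if one of the following holds.
\begin{itemize}
\item $G$ is transitive and monomial, and $|M|\notin\NN$.
\item $G$ is transitive and monomial, $|M|\in\{81,256\}$, and $G/M$ is isomorphic to $\ZZ_5\rtimes\ZZ_4$, $\alt_5$ or $\sym_5$.
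\item $G$ contains a Heisenberg subgroup.
\item $G\cong\psp$.
\end{itemize}
\end{maintheorem}

We were not able to decide the two excluded groups.

The same problem was solved for $\PP^2$, and for all rational surfaces, by Pinardin \cite{Pin}. For $\PP^3$ it was solved by Cheltsov--Sarikyan \cite{CSa}, after the work of Cheltsov--Shramov \cite{CS19}. Other results in dimension three concern toric threefolds with groups of large order \cite{CDK}, the threefold $(\PP^1)^3$ \cite{Sto}, and cubics \cite{CKM}. The stronger property of $G$-birational rigidity of $\PP^n$ is studied in \cite{CMS}. We know of no earlier classification of solid actions on $\PP^4$.

The usual tools are the Sarkisov program and the Noether--Fano inequality. We apply neither to $\PP^4$. We show that an equivariant fibration on $\PP^4$ produces a rationally connected threefold with a faithful action of a large subgroup of $G$. A transitive monomial group contains $M\rtimes\ZZ_5$, where $M$ is a finite quotient of $\ZZ[\zeta]$ and $\zeta$ is a primitive fifth root of unity. Most of the paper is therefore devoted to the following result.

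\begin{theorem}\label{threefolds}
Let $M$ be a finite quotient of $\ZZ[\zeta]$ of order prime to $5$, and let $\Gamma_M=M\rtimes\ZZ_5$, where a generator of $\ZZ_5$ acts by $\zeta$. Then $\Gamma_M$ acts faithfully on a rationally connected threefold if and only if $|M|\in\NN$. If $|M|=81$ (resp.\ $256$), every such threefold is equivariantly birational to the Fermat cubic (resp.\ quartic).
\end{theorem}

\begin{corollary}
If $|M|\notin\NN$, then $\Gamma_M$ does not embed in the Cremona group of rank $3$, and its essential dimension over $\CC$ is $4$. This applies to $\ZZ_\ell\rtimes\ZZ_5$ for all primes $\ell\equiv1\pmod 5$ other than $11$ and $61$.
\end{corollary}

Indeed, a compression of a linear representation is unirational, and $\Gamma_M$ acts faithfully and linearly on $\PP^4$.

The outline of the proof of Theorem \ref{threefolds} comes from Prokhorov's work on simple groups \cite{Pro12}: one excludes invariant anticanonical divisors, restricts the basket, and applies Alexeev's Minimal Model Program for linear systems \cite{Ale}. Our groups are solvable and may have orbits of length $5$, so further arguments are needed. The main ones are a Koszul computation when $|-K|$ is empty, and a descent on $h^0(-K)$ when it is not. Actions of abelian groups on threefolds, in particular of $\ZZ_4^4$, are studied by Loginov in \cite{Log,Log2}.

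\section{Background and known results}

\subsection{Fibrations and fixed points}

We refer to \cite{Pro21} for the equivariant Minimal Model Program. By its relative version, $X$ fails to be $G$-solid exactly when there is an equivariant dominant map $X\dashrightarrow B$ with $0<\dim B<\dim X$ whose general fibre is irreducible and uniruled. This has three consequences.
\begin{itemize}
\item If $X$ is solid for a subgroup of $G$, then it is $G$-solid.
\item If $G$ preserves a pencil of hypersurfaces of degree at most $4$ in $\PP^4$, then $\PP^4$ is not $G$-solid.
\item The tangent sheaf of a $G$-solid $G$-Fano variety is semistable with respect to $-K$. Otherwise its maximal destabilizing subsheaf would be an invariant foliation with rationally connected leaves \cite{BM}.
\end{itemize}

We use two fixed point theorems.
\begin{enumerate}
\item[(P1)] If an abelian group fixes a smooth point of $X$, it fixes a point on every projective variety to which $X$ has an equivariant rational map \cite[Appendix]{RY}.
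\item[(P2)] A cyclic group acting on a projective rationally connected variety has a fixed point. The same holds for a $p$-group if the dimension is less than $p-1$ \cite{Xu20}.
\end{enumerate}

The next lemma is the standard construction of Koll\'ar components; compare \cite{Xu14} and \cite{PS}.

\begin{lemma}\label{plt}
Let $X\to B$ be a $G$-equivariant contraction, with $X$ klt and $-K_X$ relatively ample. Then there is a $G$-invariant rationally connected prime divisor over $X$ in each of the following cases.
\begin{itemize}
\item $\dim B>0$ and $G$ fixes a point $b\in B$. The case $X=B$ is allowed.
\item $B=\{b\}$, and there is an invariant effective $\QQ$-divisor $D$ such that $(X,D)$ is not klt and $-(K_X+D)$ is ample.
\end{itemize}
\end{lemma}
\begin{proof}
In the first case, pull back a suitable invariant combination of many general Cartier divisors through $b$. This gives a divisor $D$ such that the non-klt locus of $(X,D)$ is non-empty and lies over $b$.

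In both cases, rescale $D$ so that the pair is strictly log canonical. After tie-breaking on $X/G$, we may assume that its log canonical places form a single $G$-orbit $E$, lying over $b$. If $E$ is exceptional, extract it by a morphism $X'\to X$ with $-E$ relatively ample \cite{BCHM}. Otherwise put $X'=X$. The crepant pair $(X',E+D')$ is plt, so the components of $E$ are disjoint. By the Koll\'ar--Shokurov connectedness theorem, $E$ is irreducible. After slightly decreasing $D'$ in the exceptional case, $-(K_{X'}+E+D')$ is ample over $B$. Hence $E$ is of Fano type, and it is rationally connected by \cite{Zha}.
\end{proof}

\subsection{Fano threefolds}

Let $Y$ be a Fano threefold. We need the following facts.
\begin{enumerate}
\item[(F1)] If $Y$ is terminal, with basket $\{\frac1r(1,-1,b)\}$, then by \cite{Reid}
$$-K_Y\cdot c_2=24-\sum\Big(r-\frac1r\Big),\qquad h^0(-K_Y)=\frac{(-K_Y)^3}2+3-\sum\frac{b(r-b)}{2r}.$$
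If its tangent sheaf is semistable, then $(-K_Y)^3\le3(-K_Y\cdot c_2)$ \cite{Kaw}. In that case the basket has at most $15$ elements.
\item[(F2)] A finite abelian group acting faithfully on a germ of a terminal threefold point has rank at most $3$, or has the form $\ZZ_2^2\times\ZZ_{2m}\times\ZZ_{2n}$ \cite{Log}.
\item[(F3)] Let $Y$ be canonical and Gorenstein. Then $h^0(-2K_Y)=5h^0(-K_Y)-10$, and a general member of $|-K_Y|$ is a K3 surface with Du Val singularities. The base locus of $|-K_Y|$ is empty, a point, or a smooth rational curve. If it is empty, then $|-K_Y|$ gives an embedding or a double cover of a variety of minimal degree \cite{JR06,PCS}.
\item[(F4)] Let $Y$ be terminal and Gorenstein. Then $Y$ has a smoothing $Y_t$ with the same Picard group and degree, and $Y$ has at most $20-\rho(Y)+h^{1,2}(Y_t)$ singular points \cite{Nam,JR11}. If $Y$ is $G$-Fano, then $\rho(Y)\le4$ \cite{Pro13}.
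\item[(F5)] If $Y$ is smooth, $\rho(Y)=1$ and $(-K_Y)^3=14$, then $\mathrm{Aut}(Y)$ embeds in the automorphism group of a smooth cubic threefold \cite[\S4.3]{KPS}.
\end{enumerate}
We also use the classification of smooth Fano threefolds \cite{IP}. Finally, by results of Markushevich and Kawamata, there is a divisor of discrepancy at most $1$ over every singular point of a canonical threefold, and a divisor of discrepancy $1/r$ over every terminal point of index $r>1$.

\section{The groups $\Gamma_M$}

From now on, a \emph{module} is a finite quotient of $\ZZ[\zeta]$ of order prime to $5$. Its submodules and quotients are again modules. We write $\Gamma=\Gamma_M=M\rtimes\langle\sigma\rangle$. This group is generated by the conjugates of $\sigma$.

The orders of modules below $31$ are $1$, $11$ and $16$. The modules of order $16$, $81$ and $256$ are $\ZZ_2^4$, $\ZZ_3^4$ and $\ZZ_4^4$. We call $M$ \emph{large} if $|M|\notin\{1,16\}$.

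An orbit of $\Gamma$ either has stabilizer $M'\subset M$ and length $5[M:M']$, or has stabilizer conjugate to $\Gamma_{M'}$ for a submodule $M'$ and length $[M:M']$. The possible lengths up to $15$ are thus $1,5,10,11,15$.

\subsection{Representations}

\begin{remark}\label{five}
The element $\sigma$ fixes no non-trivial character of $M$. We will often use the following consequences.
\begin{itemize}
\item Every representation $V$ of $\Gamma$ satisfies $\dim V\equiv\dim V^M\pmod5$. If $\dim V\le4$, then $M$ acts trivially.
\item If $\Gamma\subset\pgl_n(\CC)$ with $n\le4$, then $M$ is trivial, or $n=4$ and $|M|=16$. Indeed, the radical of the commutator pairing on $M$ is a submodule. It is diagonalizable with at most four eigenspaces, so it is trivial. Hence $|M|$ is a square and $|M|\le n^2$.
\item If $\Gamma$ acts faithfully on a smooth variety, then $M$ acts faithfully on each invariant irreducible subvariety of codimension at most $4$. Indeed, the kernel acts faithfully on a general normal space, and the set of its characters there is $\sigma$-stable.
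\item Suppose that a submodule acts faithfully on a general fibre of a $\Gamma$-equivariant fibration in rational curves. Then it is trivial. Indeed, it is cyclic, and it acts at the two fixed points by a $\sigma$-stable pair of characters.
\end{itemize}
\end{remark}

Every action of $\Gamma$ on $\PP^4$ lifts to a linear one, because the Sylow $5$-subgroup is cyclic. If $M\ne1$ acts faithfully, then there are coordinates $x_0,\dots,x_4$, cyclically permuted by $\sigma$, on which $M$ acts by characters $\chi_0,\dots,\chi_4$. We write characters additively.

\begin{lemma}\label{norms}
In this situation, the following holds.
\begin{enumerate}
\item If $\Gamma$ preserves a hypersurface of degree $e\le4$, then $|M|\in\NN$. If $e=2$, then $|M|=16$. If $|M|=81$ (resp.\ $256$), then the hypersurface is a Fermat cubic (resp.\ quartic).
\item The ten characters $\chi_i+\chi_j$ with $i<j$ are distinct. If $|M|\ge31$, then the fifteen characters $\chi_i+\chi_j$ with $i\le j$ are distinct.
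\end{enumerate}
\end{lemma}
\begin{proof}
The $\chi_i$ generate the character group. So a relation $\sum a_i\chi_i=0$ implies that $|M|$ divides the norm of $\sum a_i\zeta^i$.

Every monomial in the equation of an invariant hypersurface is $M$-invariant. Up to Galois conjugation and multiplication by $\zeta$, the non-units arising from monomials of degree at most $4$ are the following.
\begin{center}
\begin{tabular}{|c|c|cc|cccc|}
\hline
degree&$2$&$3$&$3$&$4$&$4$&$4$&$4$\\
\hline
element&$2$&$3$&$2+\zeta$&$4$&$3+\zeta$&$2+2\zeta$&$2+\zeta+\zeta^2$\\
\hline
norm&$16$&$81$&$11$&$256$&$61$&$16$&$11$\\
\hline
\end{tabular}
\end{center}
This gives (1).

A non-zero element $\zeta^i+\zeta^j-\zeta^k-\zeta^l$ with $i\ne j$ and $k\ne l$ has norm $5$ or $25$. If repeated indices are allowed, the only other norms are $80$, for $2-2\zeta$, and $55$, for $2-\zeta-\zeta^2$. This gives (2).
\end{proof}

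\subsection{Curves and surfaces}

\begin{lemma}\label{low}
Let $M$ be large.
\begin{enumerate}
\item If $\Gamma$ acts faithfully on a smooth curve of genus $g$, then $g\ge12$. If moreover $|M|$ is prime to $6$, then $g>|M|$.
\item $\Gamma$ does not act faithfully on a smooth uniruled surface of irregularity less than $12$.
\end{enumerate}
\end{lemma}
\begin{proof}
Remark \ref{five} excludes $g=0$. If $g=1$, then elements of order $5$ are translations and $\Gamma$ is abelian. So $g\ge2$, and we apply the Hurwitz formula. If $|M|$ is prime to $6$, all ramification indices are at least $5$, so that $2g-2\ge\frac25|\Gamma|=2|M|$. If $|M|=81$, then $2g-2\ge\frac2{15}\cdot405$. If $|M|=256$, then $g-1\ge1280/84$. Every large module has a non-trivial submodule of one of these three types. This proves (1).

For (2), we may assume that the surface is a $\Gamma$-Mori fibre space. If it is a conic bundle, then $M$ acts faithfully on the base by Remark \ref{five}, against (1). So it is a del Pezzo surface, of some degree $d$.
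\begin{itemize}
\item If $d=1$, then $\Gamma$ fixes a point, so $M$ is trivial.
\item If $d=2$ or $3$, then $M$ acts trivially on $H^0(-K)$, so it is trivial.
\item If $d=4$ or $5$, then $\Gamma\subset\ZZ_2^4\rtimes\sym_5$. The image of $M$ in $\sym_5\subset\mathrm{GL}_4(\CC)$ is trivial, so $|M|$ divides $16$.
\item If $d\ge6$, then $\Gamma$ acts trivially on the Picard group. The surface is then $\PP^2$, which Remark \ref{five} excludes.\qedhere
\end{itemize}
\end{proof}

\subsection{First restrictions on threefolds}

\begin{lemma}\label{basic}
Let $M$ be large, and let $\Gamma$ act faithfully on a klt rationally connected threefold $Y$.
\begin{enumerate}
\item No $\Gamma$-invariant prime divisor over $Y$ is birationally ruled over a curve of genus less than $12$.
\item $\Gamma$ has no fixed point on $Y$, and $Y$ is $\Gamma$-solid.
\item If $Y$ is a canonical Fano threefold, then $H^0(-K_Y)^M=0$. In particular $5$ divides $h^0(-K_Y)$.
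\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from Remark \ref{five} and Lemma \ref{low}. By Lemma \ref{plt}, there is then no fixed point.

Consider a $\Gamma$-Mori fibre space birational to $Y$. If its base is a surface, then $M$ acts faithfully on the base, against Lemma \ref{low}. If its base is $\PP^1$, then $M$ acts trivially on the base and $\Gamma$ fixes a point there. Lemma \ref{plt} then contradicts (1). This proves (2).

Suppose that (3) fails. Then there is a $\Gamma$-invariant $S\in|-K_Y|$ defined by an $M$-invariant section. The pair $(Y,S)$ is log canonical, since otherwise Lemma \ref{plt} would apply to $(1-\varepsilon)S$. Its dual complex, computed on an equivariant log resolution, is a point, an interval or a $2$-sphere \cite{KX}.

If it is a point, then $S$ is a K3 surface with Du Val singularities. The group $M$ acts faithfully on $S$ and preserves the residue $2$-form. By \cite{Nik}, we have $|M|\le16$ and $|M|\ne11$, a contradiction.

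In the other cases, $\Gamma$ acts on the dual complex through a finite subgroup of $\mathrm{SO}(3)\subset\pgl_2(\CC)$. So $M$ acts trivially. The element $\sigma$ preserves some cell, and it fixes each of the at most three vertices of that cell. We obtain a $\Gamma$-invariant log canonical place. By adjunction on a dlt model, it is birational to a surface carrying a log canonical Calabi--Yau pair with non-zero boundary. Such a surface is rational or birationally ruled over an elliptic curve, against (1).
\end{proof}

\begin{lemma}\label{gorenstein}
Let $M$ be large, and let $\Gamma$ act faithfully on a canonical Gorenstein Fano threefold $Y$. Then $-K_Y$ is very ample. If $Y$ is $\Gamma$-Fano, then $Y$ is a quartic or a cubic in $\PP^4$, or else $\rho(Y)=1$ and $(-K_Y)^3=14$.
\end{lemma}
\begin{proof}
By (F3), a non-empty base locus of $|-K_Y|$ would contain a $\Gamma$-fixed point. Suppose that $|-K_Y|$ gives a double cover. Then $M$ acts faithfully on the image. As $5$ divides $h^0(-K_Y)$, the image is a quadric or a rational normal scroll of degree at least $7$. The quadric is excluded by Lemma \ref{norms}. The scroll has a unique pencil of planes, so it is excluded by Lemma \ref{basic}(2).

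Now let $Y$ be $\Gamma$-Fano. By (F4) we have $\rho(Y)\le4$. An element of order $5$ fixes $K_Y$, so it acts trivially on $\mathrm{Pic}(Y)$. Hence $\rho(Y)=1$. Lemma \ref{basic}(3) gives $(-K_Y)^3\equiv4\pmod{10}$, so by (F4) the degree is $4$, $14$, $24$, $54$ or $64$. In degree $4$ we get a quartic. In the last three cases the Fano index is $2$, $3$ and $4$, and $Y$ is a cubic, a quadric and $\PP^3$ respectively. The last two are excluded by Lemma \ref{norms} and Remark \ref{five}.
\end{proof}

\section{Fano threefolds with no anticanonical section}

The goal of this section is the following non-vanishing result.

\begin{proposition}\label{nonvanishing}
If $|M|\ge31$, then every $\Gamma$-Fano threefold $Y$ has $h^0(-K_Y)>0$.
\end{proposition}

Assume that $h^0(-K_Y)=0$. Since $Y$ is $\Gamma$-solid, (F1) gives
$$\sum\Big(r-\frac1r\Big)<24,\qquad\sum\frac{b(r-b)}{2r}>3.$$
An orbit of $11$ non-Gorenstein points would force the basket to be $11\times\frac12(1,1,1)$, which violates the second inequality. So the basket consists of five copies of a smaller one. By the first inequality, the indices in the smaller one are $(2)$, $(3)$, $(4)$, $(2,2)$, $(2,3)$ or $(2,2,2)$. Only the last satisfies the second inequality.

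The basket is therefore $15\times\frac12(1,1,1)$, and $(-K_Y)^3=\frac32$. The divisor $A=-2K_Y$ is Cartier, with $A^3=12$. The Riemann--Roch formula gives
\begin{equation}\label{plurigenera}
h^0(-2K_Y)=5,\qquad h^0(-3K_Y)=10,\qquad h^0(-5K_Y)=41.
\end{equation}
Put $W=H^0(A)$, and let $\varphi\colon Y\dashrightarrow\PP^4$ be the associated map.

\begin{lemma}\label{classes}
\begin{enumerate}
\item Every $\Gamma$-invariant Weil divisor class is numerically an integer multiple of $-K_Y$.
\item A $\QQ$-Cartier Weil divisor $L\equiv-K_Y$ has $h^0(L)\le1$.
\item The system $|A|$ has no fixed part and is not composed with a pencil.
\item Let $S,S'\in|A|$ be general, and let $C$ be an irreducible component of $S\cap S'$ of geometric genus $g$. Then $2g-2\le\frac32A\cdot C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D\equiv-\delta K_Y$ be an invariant class. It is $\QQ$-Cartier, hence locally a multiple of $K_Y$. So $2D$ is Cartier, and $(2D)^3=12\delta^3$ is an integer. This gives (1).

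By Riemann--Roch, $\chi(L)-\chi(-K_Y)$ is one eighth of the number of basket points at which $L$ is Cartier. By Kawamata--Viehweg vanishing, $h^0(L)=\chi(L)\le\frac{15}8$. This is (2).

If $|A|$ had a fixed part, then by (1) its mobile part would be numerically equivalent to $-K_Y$, against (2). If $|A|$ were composed with a pencil, then $A\sim jF$ with $j\ge4$ and the class of $F$ invariant, against (1). This is (3).

For some $c\le1$, the curve $C$ is a log canonical centre of $(Y,c(S+S'))$. Subadjunction \cite{FH} gives $2g-2\le(K_Y+2cA)\cdot C$, which proves (4).
\end{proof}

\begin{lemma}\label{finite}
The map $\varphi$ is generically finite, $M$ acts faithfully on $W$, and the image of $\varphi$ lies in no quadric.
\end{lemma}
\begin{proof}
Suppose that the image is a surface. It has degree at least $3$. So a general fibre $C$ of the Stein factorization of $\varphi$ has $A\cdot C\le4$, and its geometric genus $g$ is at most $4$ by Lemma \ref{classes}(4). Since $Y$ is $\Gamma$-solid, $g\ge1$.

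By Lemma \ref{low}, a non-trivial submodule $M'$ acts trivially on the base, hence faithfully on $C$. An eigenvector in $W$ cuts out an $M'$-invariant divisor of degree at most $4$ on the normalization of $C$. So $M'$ has a cyclic subgroup of index at most $4$ that fixes a point. This excludes the factors $\ZZ_2^4$, $\ZZ_3^4$ and $\ZZ_7^4$ from $M'$. Hence an element of prime order at least $11$ fixes a point. By the Hurwitz formula, this is impossible for $1\le g\le4$.

So $\varphi$ is generically finite, of degree at most $6$. The kernel of the action of $M$ on $W$ then has order at most $6$, so it is trivial. The last assertion follows from Lemma \ref{norms}.
\end{proof}

\begin{lemma}\label{baselocus}
The base scheme of $|A|$ is empty, or consists of five reduced smooth points of $Y$.
\end{lemma}
\begin{proof}
Let $e$ be the product of the degree of $\varphi$ and the degree of its image. By Lemma \ref{finite} we have $e\ge3$. So the fixed part of the cycle $S\cdot S'$ has $A$-degree at most $9$.

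An irreducible base curve has geometric genus at most $10$ by Lemma \ref{classes}(4). By Remark \ref{five} and Lemma \ref{low}, it is not $\Gamma$-invariant, so its orbit has at least five elements. Hence every base curve has $A$-degree $1$ and multiplicity $1$ in $S\cdot S'$.

It follows that the multiplier ideal $\JJ=\JJ(Y,\frac32|A|)$ has finite cosupport. We have $A\equiv K_Y+\frac32A$, and the mobile part of $|A|$ is nef and big on a resolution. So $H^1(\JJ\otimes\OO_Y(A))=0$ by Kawamata--Viehweg vanishing. Thus $W$ surjects onto the sections of $A$ on the subscheme defined by $\JJ$. This subscheme is supported in the base locus, so it is empty.

Over a point of index $2$ there is a divisor of log discrepancy $\frac32$. Since $\JJ$ is trivial, such a point is not a base point. A base curve would then have even $A$-degree, so there is none. Therefore $12-e\le9$ is the sum of the local intersection numbers of three general members of $|A|$ at the base points. Every orbit has length $5$ or at least $10$, and the lemma follows.
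\end{proof}

\begin{proof}[Proof of Proposition \ref{nonvanishing}]
Let $Y'\to Y$ be the blow-up of the base points, with exceptional divisor $E$, possibly zero. Write $K=K_{Y'}$, and let $A'=A-E$, a free and big divisor. We have
$$H^0(K+2A')=H^0(-3K_Y),\qquad h^0(K+3A')\in\{41,36\},$$
by \eqref{plurigenera} and Kawamata--Viehweg vanishing. We claim that the multiplication map
$$\mu\colon W\otimes H^0(-3K_Y)\longrightarrow H^0(K+3A')$$
is surjective.

Consider the exact Koszul complex with terms $\bigwedge^jW\otimes\OO(K+(3-j)A')$. We have $H^1(K+A')=H^2(K)=0$. So the cokernel of $\mu$ is a subquotient of the homology of
$$\textstyle\bigwedge^5W\otimes H^3(K-2A')\to\bigwedge^4W\otimes H^3(K-A')\to\bigwedge^3W\otimes H^3(K).$$
This complex is dual to $\bigwedge^2W\to W\otimes W\to H^0(2A')$. The homology of the latter is the space of quadrics containing the image of $\varphi$, which is zero. The claim follows.

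Thus $\ker\mu$ has dimension $9$ or $14$. By Remark \ref{five}, its $M$-invariant part has dimension at least $4$. Let $s_0,\dots,s_4$ be a basis of $W$ made of eigenvectors, with characters $\chi_0,\dots,\chi_4$. Then each $-\chi_i$ occurs in the ten-dimensional space $H^0(-3K_Y)$, with a common multiplicity $1$ or $2$.

Suppose that this multiplicity is $2$, so that $H^0(-3K_Y)=\bigoplus U_j$ with $U_j$ of character $-\chi_j$. By Lemma \ref{norms}(2), the characters $\chi_i-\chi_j$ with $i\ne j$ are distinct. Since $\mu$ is injective on each $s_i\otimes U_j$, its kernel lies in the ten-dimensional space $\bigoplus s_i\otimes U_i$. The kernel has dimension at least $9$, so it meets $s_0\otimes U_0$ non-trivially. This is absurd.

So the multiplicity is $1$. Let $u_i\in H^0(-3K_Y)$ have character $-\chi_i$. The five products $s_iu_i$ satisfy four independent linear relations, so they are proportional. They define a $\Gamma$-invariant divisor $D\in|-5K_Y|$ with $D\ge S_i=\mathrm{div}(s_i)$ for all $i$.

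Let $T_0$ be the $M$-orbit of a component of $S_0$, and put $T_i=\sigma^i(T_0)$. The $T_i$ are distinct, because $|A|$ has no fixed part. By Lemma \ref{classes}(1), we have $\sum T_i\equiv-\delta K_Y$ for an integer $\delta\le5$. Since $A^2\cdot T_0=6\delta/5$ is an integer, $\delta=5$. Hence $D=\sum T_i$, and comparing degrees gives $S_0=T_a+T_b$ with $a\ne b$.

Applying $\sigma$, we get $T_i+T_{i+k}\sim A$ for all $i$, where $k=b-a$. It follows that $T_i\sim T_{i+2k}$ for all $i$. So all the $T_i$ are linearly equivalent, and $2T_0\sim A$. This contradicts Lemma \ref{classes}(2).
\end{proof}

\section{Rationally connected threefolds}

\subsection{Modules containing $\ZZ_3^4$ or $\ZZ_4^4$}

\begin{proposition}\label{fermat}
Suppose that $M$ contains $M_0=\ZZ_d^4$ with $d\in\{3,4\}$, and let $Y$ be a $\Gamma$-Fano threefold. Then $M=M_0$, and $Y$ is the Fermat hypersurface of degree $d$ in $\PP^4$.
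\end{proposition}
\begin{proof}
By (F2), every $M_0$-orbit on $Y$ has length divisible by $d$. There are at most $15$ non-Gorenstein points. If there is one, its $\Gamma$-orbit must have length $15$, and the basket is $15\times\frac12(1,1,1)$. Then (F1) gives $(-K_Y)^3\le\frac92$ and $h^0(-K_Y)\le1$. This contradicts Lemma \ref{basic}(3) and Proposition \ref{nonvanishing}.

So $Y$ is Gorenstein, and Lemma \ref{gorenstein} applies. Cut $Y$ three times by anticanonical eigensections of $M_0$, choosing for each orbit of components one that does not vanish on it. This gives an $M_0$-invariant zero-cycle of degree $(-K_Y)^3$. Hence $d$ divides $(-K_Y)^3$, which is therefore not $14$. So $Y$ is a cubic or a quartic, and Lemma \ref{norms} concludes the proof.
\end{proof}

\subsection{The other modules}

In this subsection we assume that
\begin{equation}\label{hyp}
|M|\notin\NN,\quad\text{and either $|M|$ is prime to $6$ or }|M|\in\{16\cdot11,\,16\cdot61\}.
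\end{equation}
In particular $|M|\ge31$. We show that $\Gamma$ acts faithfully on no rationally connected threefold.

\begin{lemma}\label{index}
There is no $\Gamma$-Fano threefold $Y$ with a smooth ample Cartier divisor $S$ whose class is invariant and such that $-(K_Y+S)$ is ample.
\end{lemma}
\begin{proof}
The surface $S$ is del Pezzo, and lies in the smooth locus of $Y$. A cover of $Y$ that is \'etale in codimension one restricts to a connected \'etale cover of $S$, so it is trivial. Hence $\mathrm{Cl}(Y)$ has no torsion. Let $A$ be the ample generator of the subgroup spanned by $K_Y$ and $S$, and write $S\sim mA$. We claim that $A$ is Cartier. We may assume that $m>1$.

By Kawamata--Viehweg vanishing and duality, $H^1(jA)=0$ for all $j$. So the section ring of $A|_S$ is the quotient of the section ring of $A$ by the equation of $S$. In particular $h^0(A)=h^0(A|_S)>0$.

Let $M_1$ be the part of $M$ of order prime to $6$, a large module. If $h^0(A)\le4$, then $\Gamma_{M_1}$ preserves a member $D$ of $|A|$, by Remark \ref{five}. Since $-(K_Y+D)$ is ample, Lemma \ref{plt} contradicts Lemma \ref{basic}(1). So $h^0(A|_S)\ge5$.

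On a del Pezzo surface, a divisor proportional to $-K_S$ with at least five sections has its section ring generated in degree one. Hence the section ring of $A$ is generated by $H^0(A)$ and one more element, and $|A|$ has at most one base point. Since $\Gamma$ has no fixed point, $|A|$ is free. This proves the claim.

Thus $Y$ is Gorenstein, of Fano index at least $2$. It is a cubic by Lemma \ref{gorenstein}. Then $|M|\in\NN$ by Lemma \ref{norms}, a contradiction.
\end{proof}

\begin{lemma}\label{alexeev}
Let $\Gamma$ act faithfully on a canonical Fano threefold $Y$, and let $V\subset H^0(-K_Y)$ be a non-zero subrepresentation. Then $Y$ is $\Gamma$-birational to a canonical Gorenstein Fano threefold $\overline Y$. If $Y$ is Gorenstein, and $V$ has a base curve or a singular base point, then we can arrange that $h^0(-K_{\overline Y})<h^0(-K_Y)$.
\end{lemma}
\begin{proof}
By Lemma \ref{basic}(3), the kernel of the action of $M$ on $V$ is not large. By \eqref{hyp}, the quotient by this kernel is large. So $V$ defines a generically finite map, by Lemma \ref{low}.

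Let $\widetilde Y$ be an equivariant resolution on which the mobile part $\HH$ of $V$ is free. Following \cite{Ale}, run the equivariant Minimal Model Program for $K_{\widetilde Y}+\HH$. It ends with a terminal pair $(Y',\HH')$. So $\HH'$ has no base curve, and its base points are smooth points of $Y'$ at which it has multiplicity one. Thus $\HH'$ is Cartier, nef and big, and its general member is smooth.

If the output were a Mori fibre space, its base would be a point by solidity, against Lemma \ref{index}. So $K_{\widetilde Y}+\HH$ is pseudo-effective. Its push-forward to $Y$ is minus the fixed part of $V$, so there is no fixed part. Hence $K_{\widetilde Y}+\HH$ is linearly equivalent to a divisor $F$ exceptional over $Y$. Being pseudo-effective, $F$ is effective. The program contracts exactly the support of $F$, so $K_{Y'}+\HH'\sim0$. Let $\overline Y$ be the anticanonical model of $Y'$.

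Now let $Y$ be Gorenstein, and let $Z$ be a base curve or a singular base point of $V$. There is a divisor $E$ with centre $Z$ and discrepancy at most $1$, and we choose $\widetilde Y$ to contain it. The sections in $V$ vanish along $E$, and $F$ is effective. So the discrepancy of $E$ is $1$, and $E$ is not contracted on $Y'$. Therefore $H^0(-K_{Y'})$ is a subspace of $H^0(-K_Y)$ whose elements vanish on $Z$. It is a proper subspace, because $-K_Y$ is very ample.
\end{proof}

Suppose that $\Gamma$ acts faithfully on a rationally connected threefold. By Lemma \ref{basic}(2), Proposition \ref{nonvanishing} and Lemma \ref{alexeev}, it acts faithfully on a canonical Gorenstein Fano threefold $Y$. Choose $Y$ so that $h^0(-K_Y)=5k$ is minimal, and embed it anticanonically in $\PP^{5k-1}$. By Lemma \ref{norms}, it is not a quartic, so $k\ge2$. By minimality and Lemma \ref{alexeev}, we have:
\begin{equation}\label{span}
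\text{the $\Gamma$-orbit of every curve and of every singular point of $Y$ spans $\PP^{5k-1}$.}
\end{equation}
In particular, $M$ fixes no singular point of $Y$.

\begin{proposition}\label{coprime}
The order of $M$ is not prime to $6$.
\end{proposition}
\begin{proof}
Assume that it is. All prime factors of $|M|$ are then at least $7$, and every non-trivial submodule is large. By Lemma \ref{basic}(2), an orbit of singular points has length $|M|$ or at least $35$. So its length is at least $31$.

\emph{The singularities are isolated.} A general hyperplane section is a K3 surface with at most $19$ singular points. So an orbit of curves in the singular locus has degree at most $19$, and it has $1$, $5$ or $11$ components.
\begin{itemize}
\item A single component spans $\PP^{5k-1}$, so its genus is at most $12$ by Castelnuovo's bound. But Lemma \ref{low} gives genus greater than $31$.
\item Five components are $M$-invariant and have degree at most $3$. Each of them carries an $M$-invariant effective divisor of degree at most $3$, hence an $M$-fixed point. This is excluded by \eqref{span}.
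\item Eleven components are lines. One of them is preserved by $\Gamma_{M'}$ for a large submodule $M'$. This group fixes a point of the line, against Lemma \ref{basic}(2).
\end{itemize}

\emph{The singularities are terminal.} Otherwise there is an orbit of points that are centres of crepant divisors. Let $T\cong\PP^3$ be the embedded tangent space at a general point of $Y$. By \eqref{span}, the orbit contains two points $p,p'$ spanning a line disjoint from $T$. The system $\HH$ of hyperplane sections through $p$ and $p'$ then defines a generically finite map.

Since $K_Y+\HH\sim0$, Kawamata--Viehweg vanishing gives $H^1(\JJ(Y,\HH))=0$. So the cosupport of $\JJ(Y,\HH)$ is connected. It contains $p$ and $p'$, and lies on the line $pp'$. It is therefore this line. But at the generic point of the line, $Y$ is smooth and the base scheme of $\HH$ is reduced, so that $\JJ(Y,\HH)$ is trivial there. This is a contradiction.

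\emph{The threefold is smooth.} We have $(-K_Y)^3\ge14$, and smooth Fano threefolds of such degree have $h^{1,2}\le10$. By (F4), there are at most $29$ singular points, hence none.

If $Y$ is $\Gamma$-Fano, then $\Gamma$ acts faithfully on a cubic threefold, by Lemma \ref{gorenstein} and (F5). This contradicts Lemma \ref{norms}. Otherwise, by solidity, a $\Gamma$-extremal contraction of $Y$ contracts an orbit of divisors. As $\rho(Y)\le10$, this orbit has length $1$ or $5$. In the first case, the divisor is rational or ruled over a curve of genus at most $h^{1,2}(Y)\le10$, against Lemma \ref{basic}(1). In the second case $\rho(Y)\ge6$. Then $Y$ is the product of $\PP^1$ and a del Pezzo surface of degree at most $5$, and it is not $\Gamma$-solid.
\end{proof}

For the last case we need Hopf's inequality. Let $V,V'\subset\CC(Y)$ be subspaces of dimension $k\ge2$. Then $\dim VV'\ge2k-1$, and equality forces $V$ and $V'$ to be composed with the same pencil. To see this, take a valuation with value group $\ZZ^3$ and residue field $\CC$. The value sets of $V$ and $V'$ have $k$ elements each. Their sum has at least $2k-1$ elements, with equality only if they lie on parallel lines. If a ratio of elements of $V$ and a ratio of elements of $V'$ are algebraically independent, we take them as two of the local coordinates at a general point. For the corresponding monomial valuation, the value sets do not lie on parallel lines.

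\begin{proposition}\label{mixed}
The order of $M$ is not $16\ell$ with $\ell\in\{11,61\}$.
\end{proposition}
\begin{proof}
Assume that $M=\ZZ_2^4\times\langle\gamma\rangle$, with $\gamma$ of order $\ell$. Suppose first that $\gamma$ fixes a singular point, or fixes an irreducible curve pointwise. Let $Z$ be the $\Gamma$-orbit of this point or curve.

By \eqref{span} and Lemma \ref{basic}(3), the space $H^0(-K_Y)$ is the sum of five eigenspaces $V_0,\dots,V_4$ of $\gamma$, each of dimension $k$, and cyclically permuted by $\sigma$. For $i<j$, the space $V_iV_j\subset H^0(-2K_Y)$ vanishes on $Z$. These ten spaces have distinct characters by Lemma \ref{norms}(2). Since $Z$ spans $\PP^{5k-1}$, the restriction of $H^0(-2K_Y)$ to $Z$ has dimension at least $5k$. Using (F3), we get
$$25k-10=h^0(-2K_Y)\ge5k+\sum_{i<j}\dim V_iV_j\ge5k+10(2k-1)=25k-10.$$
So all the $V_i$ are composed with one pencil, which is $\Gamma$-invariant. The group $M$ acts trivially on its base $\PP^1$, hence by scalars on each $V_i$. So $M$ fixes $Z$ pointwise. But $\ZZ_2^4$ cannot fix a smooth point of a threefold, and $M$ fixes no singular point.

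Therefore $\gamma$ fixes only finitely many points, all smooth. The holomorphic Lefschetz formula on an equivariant resolution gives
$$1=\sum_{p\in Y^\gamma}\frac1{\det(1-d\gamma_p)}.$$
Each term lies in $\ZZ[e^{2\pi i/\ell},1/\ell]$. The group $\ZZ_2^4$ permutes the fixed points with orbits of even length, and the terms are constant on each orbit. So $2$ is invertible in this ring, which is false.
\end{proof}

We can now assemble the results of this section.

\begin{proof}[Proof of Theorem \ref{threefolds}]
The Klein cubic $\sum x_i^2x_{i+1}=0$, the Klein quartic $\sum x_i^3x_{i+1}=0$, and the Fermat hypersurfaces of degrees $2$, $3$ and $4$ realize the orders $11$, $61$, $16$, $81$ and $256$. For each of these orders, the group $\Gamma_M$ is unique up to isomorphism.

Conversely, let $M$ be large, and let $\Gamma_M$ act faithfully on a rationally connected threefold. By Lemma \ref{basic}(2), this threefold has a $\Gamma_M$-Fano model. If $M$ contains $\ZZ_3^4$ or $\ZZ_4^4$, we apply Proposition \ref{fermat}. Otherwise $M=M_1\times M_2$, with $|M_1|>1$ prime to $6$ and $|M_2|\in\{1,16\}$. Proposition \ref{coprime}, applied to $M_1$, gives $|M_1|\in\{11,61\}$. Then Proposition \ref{mixed} shows that $M_2$ is trivial.
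\end{proof}

\section{The projective space of dimension four}

Let $G\subset\pgl_5(\CC)$ be finite. If $G$ is not transitive, it preserves a point or a line, and projecting from it shows that $\PP^4$ is not $G$-solid. Since $5$ is prime, a transitive group is monomial or primitive. We begin with two lemmas that serve in both cases.

\begin{lemma}\label{heisenberg}
If $G$ contains a Heisenberg subgroup $P$, then $\PP^4$ is $G$-solid.
\end{lemma}
\begin{proof}
Let $X\to B$ be a $P$-Mori fibre space birational to $\PP^4$, with $\dim B>0$. By (P2), the group $P$ fixes a point of $B$. Lemma \ref{plt} gives an invariant rationally connected divisor over $X$. Its centre on $\PP^4$ is an invariant rationally connected subvariety of dimension at most $3$. By (P2) again, $P$ fixes a point of $\PP^4$, a contradiction.
\end{proof}

\begin{lemma}\label{pencil}
Let $H\subset\pgl_5(\CC)$ be $\psp$, or $\Gamma_M$ with $|M|\in\{81,256\}$. Then there is no dominant $H$-invariant map $\PP^4\dashrightarrow\PP^1$ with rationally connected general fibre.
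\end{lemma}
\begin{proof}
The group $H$ would act faithfully on the geometric generic fibre. By Theorem \ref{threefolds} and \cite[Theorem 1.5]{Pro12}, this fibre is equivariantly birational to a constant threefold $\Phi$. For $H=\Gamma_M$, it is the Fermat cubic or quartic. For $H=\psp$, it is $\PP^3$ or the Burkhardt quartic.

These four varieties are $H$-birationally superrigid, by \cite{CKM}, \cite{IM}, \cite{CS19} and \cite{CS14} respectively. In each case the centralizer of $H$ in $\mathrm{Aut}(\Phi)$ is trivial. So the equivariant birational map from the geometric generic fibre to $\Phi$ is unique, and it descends to $\CC(\PP^1)$. We obtain an equivariant dominant map from $\PP^4$ to a resolution of $\Phi$.

Now $H$ contains $\ZZ_2^4$ or $\ZZ_3^4$, and this subgroup fixes a point of $\PP^4$. By (P1), it fixes a point of a smooth threefold on which it acts faithfully. This is impossible for an abelian group of rank $4$.
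\end{proof}

\subsection{Monomial subgroups of $\pgl_5(\CC)$}

Let $G$ be transitive and monomial. It contains an element $\sigma$ of order $5$ that permutes the coordinates cyclically. The cocharacter lattice of the diagonal torus is the $\sigma$-module $\ZZ[\zeta]$. So $M$ is a finite quotient of $\ZZ[\zeta]$.

If $5$ divides $|M|$, then $M$ contains $\mathrm{diag}(1,\zeta,\zeta^2,\zeta^3,\zeta^4)$. Together with $\sigma$, this element generates a Heisenberg subgroup, and Lemma \ref{heisenberg} applies. We now assume that $5$ does not divide $|M|$, so that $G$ contains $\Gamma=\Gamma_M$.

\begin{proposition}\label{general}
If $|M|\notin\NN$, then $\PP^4$ is $G$-solid.
\end{proposition}
\begin{proof}
Let $X\to B$ be a $\Gamma$-Mori fibre space birational to $\PP^4$, with $\dim B>0$. Let $M_B$ be the image of $M$ in $\mathrm{Aut}(B)$. The group $M$ fixes the coordinate points, so by (P1) it fixes a point on a resolution of $B$. Hence $M_B$ has rank at most $3$. Theorem \ref{threefolds}, applied to $B\times\PP^{3-\dim B}$, gives $|M_B|\in\{1,11,61\}$.

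If $M_B$ is not trivial, then $\dim B=3$ by Lemma \ref{low}. The general fibre is a rational curve, so $M=M_B$ by Remark \ref{five}. This contradicts the assumption.

If $M_B$ is trivial, then $\Gamma$ fixes a point of $B$ by (P2). Lemma \ref{plt} gives an invariant rationally connected divisor over $X$. By Remark \ref{five}, the action of $\Gamma$ on this threefold is faithful. This contradicts Theorem \ref{threefolds}.
\end{proof}

\begin{proposition}\label{border}
Let $|M|\in\{81,256\}$. Then $\PP^4$ is $G$-solid if and only if $G/M$ is $\ZZ_5\rtimes\ZZ_4$, $\alt_5$ or $\sym_5$.
\end{proposition}
\begin{proof}
Here $M$ is the $d$-torsion of the torus, with $d\in\{3,4\}$. The other possibilities for $G/M$ are $\ZZ_5$ and the dihedral group of order $10$. Their irreducible projective representations have dimension at most $2$. So they preserve a pencil in the span of $x_0^d,\dots,x_4^d$, and $\PP^4$ is not $G$-solid.

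For the converse, we may assume that $G/M$ is $\ZZ_5\rtimes\ZZ_4$ or $\alt_5$. Let $X\to B$ be a $G$-Mori fibre space birational to $\PP^4$, with $\dim B>0$. As above, the image of $M$ in $\mathrm{Aut}(B)$ has rank at most $3$. It is a quotient module of $M$, so it is trivial. Thus $M$ acts faithfully on a general fibre. It cannot act faithfully on a rational curve or surface \cite{Bla}, so $B=\PP^1$. By Lemma \ref{pencil}, it remains to show that $\sigma$ acts trivially on $B$.

This is clear for $\ZZ_5\rtimes\ZZ_4$, which does not embed in $\pgl_2(\CC)$. Let $G/M=\alt_5$, and consider a subgroup $\ZZ_2^2\subset\alt_5$. It fixes one coordinate and permutes the other four simply transitively. So $M$ is a free module over the group ring $(\ZZ/d)[\ZZ_2^2]$, and $\ZZ_2^2$ lifts to a subgroup of $G$. This lift fixes a coordinate point, hence a point of $B$ by (P1). So $\alt_5$ does not act faithfully on $B$, and therefore acts trivially.
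\end{proof}

\begin{proposition}\label{small}
If $|M|\in\{1,11,16,61\}$ and $G$ is not conjugate to $G_{960}$, then $\PP^4$ is not $G$-solid.
\end{proposition}
\begin{proof}
Let $|M|=11$ or $61$. Then $G/M$ acts faithfully on the cyclic group $M$, so it is abelian, and $G/M=\ZZ_5$. The ideals of norm $11$ and $61$ are generated by the conjugates of $2+\zeta$ and $3+\zeta$. So there is an $M$-invariant monomial of degree $3$ or $4$. The span of its five translates contains a $G$-invariant pencil.

Let $|M|=d^4$ with $d\in\{1,2\}$. The group $G/M$ acts projectively on the span of the $x_i^d$. This action lifts to a linear representation, induced from a character of the stabilizer of a coordinate. The character extends to $G/M$, unless $G/M=\alt_5$ and the character has order $3$.

If the character extends, we can rescale the coordinates so that $G/M$ permutes the $x_i^d$. For $d=1$, this contradicts transitivity. For $d=2$, the group $G$ preserves the pencil spanned by $(\sum x_i^2)^2$ and $\sum x_i^4$.

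Suppose that the character does not extend. The two characters of $\alt_4$ of order $3$ are exchanged by an odd permutation. So $G$ is conjugate to $G_{960}$ if $d=2$. If $d=1$, then $G\cong\alt_5$ acts by its irreducible five-dimensional representation. It is then a subgroup of $\sym_6$ acting on $\{y_1+\dots+y_6=0\}\subset\PP^5$, and it preserves the pencil spanned by $(\sum y_i^2)^2$ and $\sum y_i^4$.
\end{proof}

\subsection{Primitive subgroups of $\pgl_5(\CC)$}

By Brauer's classification \cite{Bra}, a primitive group contains a Heisenberg subgroup, or is conjugate to a subgroup of the group $\sym_6$ just considered, or is $\psl$ or $\psp$. In the first case $\PP^4$ is $G$-solid, by Lemma \ref{heisenberg}. In the second it is not, because of the invariant pencil of quartics. One group remains to be treated.

\begin{proposition}\label{burkhardt}
If $G\cong\psp$, then $\PP^4$ is $G$-solid.
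\end{proposition}
\begin{proof}
Let $X\to B$ be a $G$-Mori fibre space birational to $\PP^4$, with $\dim B>0$. A subgroup $\ZZ_2^4\subset G$ fixes a point of $\PP^4$, so by (P1) it does not act faithfully on $B$. Since $G$ is simple, it acts trivially on $B$. It does not act faithfully on a rational curve or surface \cite{DI}, so $B=\PP^1$. This contradicts Lemma \ref{pencil}.
\end{proof}

The Main Theorem follows from Lemma \ref{heisenberg} and Propositions \ref{general}, \ref{border}, \ref{small} and \ref{burkhardt}.

\end{document}
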